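# Groups with a proper class of cellular covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farjoun, Göbel, Segev and Shelah constructed abelian groups with endomorphism ring ℤ that have arbitrarily large cellular covers. We prove a general dichotomy: a cotorsion-free abelian group of cardinality less than ℶ_ω has either only injective cellular covers or a proper class of covers. The second case holds whenever the group is nonzero and carries no nonzero multiplication. Under V = L no size restriction is needed. We also prove a version for non-abelian groups and show that its unrestricted form fails if there is a strongly compact cardinal. Finally, for a large class of finitely presented groups, there is a proper class of surjective covers exactly when b₁ = 0 < b₂.

## 1. Introduction

A homomorphism c: G → M is a *cellular cover*, or simply a *cover*, if every homomorphism G → M lifts uniquely through c to an endomorphism of G. We ask which groups M have a proper class of non-isomorphic covers.

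We write Hom(A,B) = 0 when all homomorphisms are trivial, also for non-abelian groups. A group M is *cotorsion-free* if Hom(Ẑ,M) = 0, where Ẑ is the profinite completion of ℤ. Equivalently, M is torsion-free and contains neither ℚ nor a group J_p of p-adic integers. Every countable reduced torsion-free abelian group is cotorsion-free. As usual, ℶ₀ = ℵ₀, ℶ_{k+1} = 2^{ℶ_k} and ℶ_ω = sup ℶ_k.

### Previous results

Finite groups, finitely generated nilpotent groups and divisible abelian groups have only a set of covers [FGS, CFGS]. In the other direction, the following is known.

* Farjoun, Göbel, Segev and Shelah [FGSS] constructed, in each infinite cardinality, some abelian group M with End M = ℤ that has arbitrarily large covers.
* Fuchs and Göbel [FG] proved that every torsion-free group of rank one that is not a ring has arbitrarily large covers. See also the correction in [RS1].
* Göbel, Rodríguez and Strüngmann [GRS] proved the same for every cotorsion-free abelian M such that End M = ℤ and Hom(M,B) = 0 for all ℵ₁-free groups B. This is the most general ZFC criterion known to us.
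* Rodríguez and Strüngmann [RS2] gave a method for constructing covers with prescribed kernel and cokernel, and applied it to ℵ₁-free groups.

### New results

Our first theorem makes no assumption on End M or on the quotients of M.

**Theorem A.** *Let M be a cotorsion-free group with |M| < ℶ_ω, not necessarily abelian. Suppose M has a cover c whose kernel is nonzero and cotorsion-free. Then for every cardinal κ ≥ ℶ_ω there is a cover of M, with the same image as c, whose kernel L satisfies |L| = κ and Hom(L,M) = 0.*

*If M is abelian, the kernel of any cover is automatically cotorsion-free. In that case, either all covers of M are injective or M has a proper class of covers.*

An abelian group M is *nil* if Hom(M⊗M,M) = 0, that is, if Hom(M, End M) = 0.

**Theorem B.** *Let M ≠ 0 be a torsion-free abelian group with |M| < ℶ_ω.*

1. *If M is nil, then for every κ ≥ ℶ_ω it has a surjective cover whose kernel L satisfies |L| = κ and Hom(L,M) = 0.*
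2. *If M is not nil and ℚ⊗End M is a simple ring, then every surjective cover of M is an isomorphism.*

Suppose End M is a subring R of ℚ and M ≇ R. Then M is nil, because a nonzero map M → R would split off a copy of R from the indecomposable group M. Hence **every** abelian group M ≇ ℤ with End M = ℤ and |M| < ℶ_ω has a proper class of covers. Our proof also recovers the criterion of [GRS] in all cardinalities (Remark 6.2).

For larger groups we use the following hypothesis, which holds if V = L [J].

> **(NR)** Arbitrarily large regular cardinals have a non-reflecting stationary subset consisting of ordinals of cofinality ω.

**Theorem C.**

1. *Under (NR), Theorems A and B hold for groups M of any cardinality, for all sufficiently large κ.*
2. *If there is a strongly compact cardinal, then some cotorsion-free group M has a surjective cover with kernel ℤ, while all its surjective covers have cardinality at most 2^{|M|}.*

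So the unrestricted form of Theorem A is independent of ZFC, provided a strongly compact cardinal is consistent. The group in (2) is non-abelian. We do not know whether the size restriction can be removed in ZFC for abelian groups.

Our last theorem gives what appear to be the first finitely generated examples. Put b_i(M) = dim H_i(M;ℚ).

**Theorem D.** *Let M be a finitely presented group such that Hom(ℤ[1/n],M) = 0 for some n ≥ 1. If b₁(M) = 0 < b₂(M), then for every infinite κ there is a surjective cover of M whose kernel L satisfies |L| = κ and Hom(L,M) = 0. Otherwise M has only finitely many surjective covers up to isomorphism.*

Theorem D applies to all hyperbolic groups, all virtually polycyclic groups and all finitely presented linear groups. For example, ℤ² ⋊ {±1} has covers of every infinite cardinality, although it has a free abelian subgroup of index two.

The main tool for Theorems A and B is a realization theorem for endomorphism rings (Theorem 5.1) that controls all subgroups up to a prescribed size. It rests on a vanishing theorem for reduced powers of ℤ (Proposition 3.2).

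## 2. Preliminaries

Cotorsion-free abelian groups are closed under subgroups and products, hence under direct sums. An abelian group that is not cotorsion-free has a direct summand ℤ/pⁿ, ℤ(p^∞), ℚ or J_p, and these groups are pure-injective. See [EM, GT] for background.

The next lemma is known [FGS, BD, FG].

**Lemma 2.1.** *Let c: G → M be a cover with kernel K. Then K is central, Hom(G,K) = 0, and G → c(G) is a cover. If M is abelian, so is G. If M is torsion-free abelian, then K is cotorsion-free.*

*Proof.* Conjugation by an element of K lifts c, so it is the identity. If M is abelian, this applies to every element of G. A map G → K lifts the trivial map, so it is trivial. The assertion about c(G) is immediate.

If M is torsion-free abelian, then K is pure in G. A nonzero pure-injective summand of K would be a summand of G, contradicting Hom(G,K) = 0. ∎

All cohomology below has trivial coefficients. A central extension K → G → M with class ξ ∈ H²(M;K) gives, for each abelian group A, an exact sequence

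$$0\to \operatorname{Hom}(M,A)\to \operatorname{Hom}(G,A)\to \operatorname{Hom}(K,A)\xrightarrow{\,f\mapsto f_*\xi\,} H^2(M;A). \tag{2.1}$$

The following is a cohomological variant of [FGSS, Lemma 2.7].

**Lemma 2.2.** *Let L → G → M be a central extension with class ξ. Assume that:*

1. *Hom(M,L) = 0 = Hom(L,M);*
2. *the map $f\mapsto f_*\xi$ is injective on End L;*
3. *for each ε ∈ End M there is f ∈ End L with $\varepsilon^*\xi=f_*\xi$.*

*Then the projection c: G → M is a cover.*

*Proof.* By (2.1), Hom(G,L) = 0. Two lifts of the same map differ by a homomorphism G → L, so lifts are unique.

Any φ: G → M kills L, so φ = εc for some ε ∈ End M. Then $\varphi^*\xi=c^*f_*\xi=f_*c^*\xi=0$. Hence φ lifts. ∎

**Lemma 2.3.** *Let C be a cotorsion-free abelian group. If a homomorphism h: ℤ^ω → C sends every standard unit vector to the same element c, then c = 0.*

*Proof.* The group C embeds in its ℤ-adic completion, which is a Ẑ-module. Write π ∈ Ẑ as Σ n! a_n with a_n ∈ ℤ. For every N,

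$$h\big((n!\,a_n)_n\big)\equiv \sum_{n<N}n!\,a_n\,c \pmod{N!\,C}.$$

Thus πc = h((n! a_n)_n) lies in C. So π ↦ πc is a homomorphism Ẑ → C, and c = 0. ∎

## 3. Reduced powers

Let μ be an infinite cardinal. A poset X is *μ-directed* if every subset of size at most μ has an upper bound. A *cone* in X is a set {x : x ≥ x₀}.

For an abelian group B, let B_X be the quotient of B^X by the functions that vanish on some cone. It contains B as the constant functions, and it is a module over the ring ℤ_X.

**Lemma 3.1.** *Let X be μ-directed.*

1. *Every subgroup of B_X of size at most μ embeds in a power of B.*
2. *If B is torsion-free, then (ℤ_X/ℤ)⊗B embeds in B_{X×X}.*

*Proof.* (1) This is the Wald–Łoś argument; see [EM]. Choose a representative for each element of the subgroup. By directedness, there is a single cone on which the representatives satisfy all additive relations of the subgroup. Evaluations at points of this cone are homomorphisms to B, and they separate elements.

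(2) The map f ↦ (f(x) − f(y))_{x,y} embeds ℤ_X/ℤ in ℤ_{X×X}. It remains injective after tensoring with B. The natural map ℤ_{X×X}⊗B → B_{X×X} is also injective, since it is an isomorphism when B is replaced by any finitely generated subgroup. ∎

Let X(μ,λ) be the set of subsets of λ of size at most μ, ordered by inclusion. It is μ-directed. Put

$$R(\mu,\lambda)=\mathbb Z_{X(\mu,\lambda)}.$$

For λ′ ≤ λ, the map x ↦ x∩λ′ makes R(μ,λ) a unital R(μ,λ′)-module. A module over a ring is a sum of homomorphic images of that ring. Therefore

$$\operatorname{Hom}(R(\mu,\lambda'),B)=0\ \Longrightarrow\ \operatorname{Hom}(R(\mu,\lambda),B)=0. \tag{3.1}$$

Maps from reduced products to cotorsion-free groups were studied in [DG]. We need the following statement.

**Proposition 3.2.** *Let C be a cotorsion-free abelian group and μ an infinite cardinal. Assume that μ < ℶ_ω or that (NR) holds. Then Hom(R(μ,λ),C) = 0 for all sufficiently large λ. If μ and |C| are both less than ℶ_ω, then some λ < ℶ_ω suffices.*

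*Proof.* By (3.1), it is enough to find one λ. Put ν = 2^{|C|+ℵ₀}. We first make an observation valid for any λ.

Let X = X(μ,λ), and suppose h: ℤ^X → C is nonzero and factors through ℤ_X. For Z ⊆ X, let h[Z] be the image under h of the functions supported in Z. Then h[Z∪Z′] = h[Z] + h[Z′], and h[Z] = h[X] whenever Z contains a cone.

*For every f: X → ω there is n with h[{f ≥ n}] ≠ h[X].* Otherwise, choose 0 ≠ c ∈ h[X] and, for each n, a function g_n supported in {f ≥ n} with h(g_n) = c. Each point of X lies in only finitely many of the supports. So (a_n) ↦ h(Σ a_n g_n) is a homomorphism ℤ^ω → C, and it contradicts Lemma 2.3.

Define the *type* of f to be the pair (n, h[{f ≥ n}]) for the least such n. There are at most ν types. Moreover:

> (∗) If f₁,…,f_r all have type (n,D), then the union of the sets {f_i ≥ n} contains no cone.

Indeed, otherwise h[X] = D + ⋯ + D = D. In each of the two cases we now choose λ so as to contradict (∗).

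**Case 1: μ ≤ ℶ_k for some k < ω.** We use the shift colouring of Erdős and Hajnal [EH]. For every set x of at most ℶ_k ordinals there is χ_x: [x]^{k+1} → ω such that

$$\chi_x(\alpha_0,\dots,\alpha_k)\ne\chi_x(\alpha_1,\dots,\alpha_{k+1})\qquad\text{whenever }\alpha_0<\dots<\alpha_{k+1}. \tag{3.2}$$

Here is the construction. Start with an injective colouring of 1-tuples by ℶ_k colours. Suppose increasing r-tuples are coloured by functions θ → 2, with θ infinite, so that consecutive tuples have different colours. Give (α₀,…,α_r) a colour (ζ,i) ∈ θ×2, where the colours of (α₀,…,α_{r−1}) and (α₁,…,α_r) take the values i and 1−i at ζ, respectively. Consecutive (r+1)-tuples then have different colours. After k steps only countably many colours are used.

By the Erdős–Rado theorem, λ = ℶ_k(ν)⁺ satisfies λ → (ω)^{k+1}_ν. Here ℶ_k(ν) is the k-fold iterated exponential of ν, so λ < ℶ_ω if |C| < ℶ_ω.

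For v ∈ [λ]^{k+1}, define f_v: X → ω by f_v(x) = χ_x(v) if v ⊆ x, and f_v(x) = 0 otherwise. There is an infinite H ⊆ λ such that all f_v with v ⊆ H have the same type (n,D).

By the finite Ramsey theorem, choose a finite x₀ ⊆ H such that every colouring of [x₀]^{k+1} with n colours has a homogeneous set of size k+2. If x ⊇ x₀, then (3.2) forces χ_x(v) ≥ n for some v ⊆ x₀. So the finitely many sets {f_v ≥ n}, for v ⊆ x₀, cover a cone. This contradicts (∗).

**Case 2: (NR) holds.** Choose a regular λ > μ + ν with a non-reflecting stationary set S of ordinals of cofinality ω. For δ ∈ S, fix a *ladder* η_δ, that is, a strictly increasing ω-sequence cofinal in δ.

We use a standard fact: for α < β < λ, the ladders with δ ∈ S∩(α,β] have pairwise disjoint tails lying above α. It follows by induction on β. At a limit β, cut (α,β) into intervals along a closed cofinal set disjoint from S, and apply the inductive hypothesis in each interval. If β ∈ S, also shorten the earlier tails to avoid η_β, which each of them meets in a finite set.

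Every x ∈ X is bounded in λ. So there is χ_x: S∩x → ω such that the sets {η_δ(i) : i ≥ χ_x(δ)} are pairwise disjoint. For δ ∈ S, put f_δ(x) = χ_x(δ) if δ ∈ x, and f_δ(x) = 0 otherwise.

Stationarily many f_δ have the same type (n,D). By Fodor's lemma, two of their indices δ ≠ δ′ satisfy η_δ(n) = η_{δ′}(n). For every x containing δ and δ′, one of f_δ(x) and f_{δ′}(x) therefore exceeds n. This contradicts (∗). ∎

## 4. Rigid free modules

Rings have 1, modules are left modules, and End always denotes additive endomorphisms. An additive endomorphism of a Λ-module is *scalar* if it is multiplication by an element of Λ.

The next lemma is a version of known results on modules with distinguished submodules [Sh, GM]. We include a proof, based on Shelah's stationary set method, of the form we need.

**Lemma 4.1.** *Let Λ be a nonzero ring and κ > |Λ| an uncountable cardinal. The free Λ-module F of rank κ has submodules F_i (i < ω), with F_i and F/F_i free, such that every additive endomorphism of F preserving all F_i is scalar.*

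*Proof.* In this proof, an *operator* is a Λ-linear endomorphism.

**Step 1.** *Let ρ be regular and uncountable, and let N be a Λ-module with a nonempty family 𝒫 of at most ρ operators. Then the direct sum N^{(ρ)} has countably many operators with the following property: every additive map commuting with them acts in all coordinates by one additive map f: N → N, and f commutes with 𝒫.*

Let I be the set of nonempty finite strictly decreasing sequences in ρ. Identify ordinals with sequences of length one. Write H = N^{(ρ)} = ⊕_{s∈I} Ne_s and 𝒫 = {P_s : s ∈ I}.

Let S be the set of ordinals below ρ of cofinality ω, and fix ladders η_δ for δ ∈ S. By Solovay's splitting theorem, choose g: S → I with all fibres stationary. Define the following operators on H.

* D(xe_s) = xe_{s⁻}, where s⁻ is s without its last term. Put D(xe_s) = 0 if s has length one.
* For δ ∈ S, put Q(xe_δ) = xe_δ, T(xe_δ) = xe_{g(δ)} and T_n(xe_δ) = xe_{η_δ(n)}. These operators vanish on Ne_s for s ∉ S.
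* Σ(xe_s) = xe₀ and P(xe_s) = P_s(x)e_s.

Let φ be an additive map commuting with all of these.

Let H_α be the sum of those Ne_s for which the last term of s is at least α. Then H₀ = H and H_{α+1} = D(H_α), and at limit ordinals H_α is the intersection of its predecessors. Thus φ preserves every H_α.

Fix x ∈ N and s ∈ I. There is a club of δ < ρ such that, for every α < δ, all ordinals (sequences of length one) in the support of φ(xe_α) are below δ. Choose δ ∈ S in this club with g(δ) = s.

Since φ(xe_δ) ∈ Q(H)∩H_δ, its support consists of elements of S that are at least δ. Suppose the support has largest element γ > δ. Choose n so that η_γ(n) exceeds δ and all other elements of the support. Then η_γ(n) lies in the support of T_nφ(xe_δ) = φ(xe_{η_δ(n)}). This contradicts the choice of δ.

Hence φ(xe_δ) ∈ Ne_δ, and applying T gives φ(xe_s) ∈ Ne_s. So φ(xe_s) = f_s(x)e_s for additive maps f_s. Commutation with Σ shows that all f_s equal one map f. Commutation with P shows that f commutes with 𝒫.

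**Step 2.** *The free module F′ of rank κ has countably many operators such that every additive map commuting with them is scalar.*

If κ is regular, apply Step 1 with ρ = κ and N = Λ, taking for 𝒫 the right multiplications.

If κ is singular, write it as the supremum of uncountable regular cardinals κ_ζ > |Λ|, for ζ < cf κ. Let N = ⊕N_ζ, where N_ζ is free of rank κ_ζ. Let 𝒫 consist of:

* the projections onto the N_ζ;
* the operators given by the regular case on each N_ζ, extended by zero;
* for each ζ, an operator sending a basis element of N₀ to a basis element of N_ζ.

Every additive map commuting with 𝒫 is scalar. Now apply Step 1 with ρ = (cf κ)⁺.

**Step 3.** In F = F′⊕F′, take the two summands, the diagonal, and the graphs of the operators from Step 2. Each is free with free quotient. An additive map preserving all of them has the form ψ⊕ψ, where ψ commutes with the operators. So it is scalar. ∎

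## 5. A realization theorem

Fix a nonzero ring Λ whose additive group is cotorsion-free. Call an abelian group *μ-residual* if each of its subgroups of size at most μ embeds, as a group, in a power of Λ. This property passes to subgroups and products. For μ ≥ 2^{ℵ₀} it implies that the group is cotorsion-free.

**Theorem 5.1.** *Let Y be a cotorsion-free Λ-module, C a cotorsion-free abelian group, and μ an infinite cardinal. Assume that μ, |Λ| < ℶ_ω or that (NR) holds. Then for every sufficiently large κ there is a Λ-module L ⊇ Y of cardinality κ such that:*

1. *End L = Λ;*
2. *Hom(L,C) = 0;*
3. *L/Y is μ-residual.*

*If μ, |Λ|, |Y| and |C| are all less than ℶ_ω, then every κ ≥ ℶ_ω is allowed.*

*Proof.* We use a sequence of reduced powers to force endomorphisms of L to preserve the submodules from Lemma 4.1.

**Choice of the reduced powers.** We choose cardinals μ + 2^{ℵ₀} = μ₀ ≤ μ₁ ≤ ⋯ and λ_j, and put

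$$X_j=X(\mu_j,\lambda_j),\qquad R_j=\mathbb Z_{X_j},\qquad B_j=(R_j/\mathbb Z)\otimes\Lambda .$$

By Lemma 3.1, B_j is μ_j-residual, hence cotorsion-free. We require:

* **(a)** R_j has no nonzero homomorphism to Y, C, Λ, or B_i with i < j.
* **(b)** R_j has no nonzero homomorphism to any μ_{j+1}-residual group.

Given μ_j, use Proposition 3.2 to choose λ′ with Hom(R(μ_j,λ′),Λ) = 0. Set μ_{j+1} = μ_j + |R(μ_j,λ′)|. Then R(μ_j,λ′) has no nonzero map to a μ_{j+1}-residual group. Use Proposition 3.2 again to choose λ_j ≥ λ′ satisfying (a). Condition (b) follows from (3.1).

If μ, |Λ| < ℶ_ω, we take each λ′ < ℶ_ω. Then all μ_j stay below ℶ_ω, so the recursion can continue without (NR). If also |Y|, |C| < ℶ_ω, we take each λ_j < ℶ_ω, so that |R_j| < ℶ_ω.

Conditions (a) and (b) together give

$$\operatorname{Hom}(R_j,B_i)=0\qquad\text{for all } i\ne j. \tag{5.1}$$

**Construction of L.** Let κ > |Λ| be uncountable, with κ ≥ |Y| and κ ≥ |R_j| for all j. Take F and the F_i from Lemma 4.1. By adding two terms to the list, assume F₀ = F₁ = F. Fix a basis element b of F. Partition ω into infinite sets Ω_n (n < ω).

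We build Λ-modules Y = L₀ ⊆ V₀ ⊆ L₁ ⊆ V₁ ⊆ ⋯ of size at most κ. Given L_n, choose a Λ-epimorphism π_n: F → L_n with π_n(b) = 0. Put V_n = L_n⊕F, and define two embeddings of F in V_n by

$$\iota_n^0(f)=(0,f),\qquad \iota_n^1(f)=(\pi_nf,\,f).$$

Each of the two images is a complement of L_n, and the two images together generate V_n.

Using a bijection between Ω_n and {0,1}×ω, list the submodules ι_n^t(F_i) as U_j (j ∈ Ω_n). Put N_j = R_j⊗_ℤ U_j, and attach each N_j to V_n along U_j:

$$L_{n+1}=\Big(V_n\oplus\bigoplus_{j\in\Omega_n}N_j\Big)\Big/\big\langle\, u-1\otimes u : j\in\Omega_n,\ u\in U_j\,\big\rangle .$$

The maps U_j → N_j are injective. Hence V_n and each N_j embed in L_{n+1}, and

$$N_j\cap V_n=U_j,\qquad L_{n+1}/V_n=\bigoplus_{j\in\Omega_n}N_j/U_j. \tag{5.2}$$

Since U_j is free over Λ, the quotient N_j/U_j is a direct sum of copies of B_j.

Let L = ⋃L_n. It has cardinality κ.

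**Claim 1.** *Let Ω = ⋃_{n≥m} Ω_n and j₀ = min Ω. Then L/L_m is μ_{j₀}-residual.*

Let X = ∏_{j∈Ω}(X_j×X_j), and put A = Λ_X. The poset X is μ_{j₀}-directed, so A is μ_{j₀}-residual.

For j ∈ Ω, a projection X → X_j makes A an R_j-module. The projection X → X_j×X_j embeds Λ_{X_j×X_j}, and hence B_j, in A. Also Λ ⊆ A.

Let n ≥ m. Every homomorphism L_n → A extends to V_n = L_n⊕F. Every homomorphism ψ: V_n → A extends to L_{n+1}, by setting r⊗u ↦ rψ(u) on each N_j. So every homomorphism from L_n or V_n to A extends to L.

Now let z ∈ L∖L_m. At the first term of the chain containing it, z has nonzero image in V_n/L_n or in L_{n+1}/V_n, for some n ≥ m. These quotients embed in powers of A. Hence some homomorphism L → A kills L_m but not z. So L/L_m embeds in a power of A, which proves the claim.

Taking m = 0 gives (3).

**Claim 2.** *Every homomorphism h: R_j → L has image in N_j.*

Let j ∈ Ω_n and U_j = ι_n^t(F_i). Choose m > n so large that all indices in ⋃_{n′≥m} Ω_{n′} exceed j. By Claim 1 and (b), h(R_j) ⊆ L_m.

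We have

$$(V_n+N_j)/N_j\cong V_n/U_j\cong L_n\oplus F/F_i .$$

Together with (5.2), this shows that L_m/N_j has a finite filtration whose factors are direct sums of copies of Y, Λ, and groups B_l with l ≠ j. By (a) and (5.1), R_j has no nonzero map to any factor. So Hom(R_j, L_m/N_j) = 0, which proves the claim.

**Proof of (1).** Let φ ∈ End L. The R_j-module N_j is a sum of images of R_j, so φ preserves N_j by Claim 2.

Fix n and t, and let j, j′ ∈ Ω_n correspond to (t,0) and (t,1). By (5.2), N_j∩N_{j′} = ι_n^t(F). So φ preserves ι_n^t(F). If l ∈ Ω_n corresponds to (t,i), then φ also preserves ι_n^t(F)∩N_l = ι_n^t(F_i). By Lemma 4.1, φ acts on ι_n^t(F) as a scalar a_n^t.

The element ι_n^0(b) = ι_n^1(b) has zero annihilator, so a_n^0 = a_n^1. Therefore φ is scalar on V_n. The V_n form an increasing chain of faithful modules, so the scalar does not depend on n. Hence End L = Λ.

**Proof of (2).** Each V_n is contained in the sum of the N_j with j ∈ Ω_n. So L is a sum of images of the groups R_j, and (a) gives Hom(L,C) = 0. ∎

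## 6. Proofs of Theorems A, B and C(1)

A *seed* for a group M is a triple (Λ,Y,ξ), consisting of a nonzero cotorsion-free ring Λ, a cotorsion-free Λ-module Y, and a class ξ ∈ H²(M;Y), such that:

* **(S1)** Hom(M,Y) = 0 = Hom(M,Λ).
* **(S2)** The map $a\mapsto a_*\xi$ is injective on Λ.
* **(S3)** For every ε ∈ End M there is a_ε ∈ Λ with $\varepsilon^*\xi=(a_\varepsilon)_*\xi$.

**Proposition 6.1.** *Suppose M has a seed. Let C be a cotorsion-free abelian group in which every abelian subgroup of M embeds. If |M|, |C| < ℶ_ω, then for every κ ≥ ℶ_ω there is a surjective cover of M whose kernel L satisfies |L| = κ and Hom(L,C) = 0. Under (NR), this holds without the size restrictions for all sufficiently large κ.*

*Proof.* Put μ = |M| + ℵ₀. We first shrink the seed. Choose a cocycle z representing ξ. For each ε ∈ End M, choose a 1-cochain t_ε with $\varepsilon^*z-a_\varepsilon z=dt_\varepsilon$. Replace Λ by the subring generated by the a_ε. Replace Y by the submodule, over this subring, generated by the values of z and of the t_ε.

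Conditions (S1) and (S3) clearly persist. Condition (S2) persists because the new class maps to the old one. So we may assume |Λ|, |Y| ≤ 2^μ.

Take L from Theorem 5.1. Since L/Y is μ-residual and Hom(M,Λ) = 0, we have

$$\operatorname{Hom}(M,L/Y)=0. \tag{6.1}$$

With (S1), this gives Hom(M,L) = 0. Also Hom(L,M) = 0, because Hom(L,C) = 0.

By (6.1) and the long exact cohomology sequence, the Λ-linear map H²(M;Y) → H²(M;L) is injective. So the image of ξ still satisfies (S2) and (S3). Since End L = Λ, Lemma 2.2 shows that the corresponding central extension is a cover. ∎

**Proof of Theorem A.** Let c: G → M be the given cover, with kernel K and image M₀. Let ξ ∈ H²(M₀;K) be its class. We check that (End K, K, ξ) is a seed for M₀.

By Lemma 2.1, Hom(G,K) = 0. So (2.1) gives Hom(M₀,K) = 0 and (S2). The group End K embeds in K^K, so it is cotorsion-free and (S1) holds. For ε ∈ End M₀, the lift of εc preserves K. Its restriction f to K satisfies $\varepsilon^*\xi=f_*\xi$, which is (S3).

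Let C be the direct sum of all abelian subgroups of M. It is cotorsion-free, and |C| ≤ 2^{|M|+ℵ₀}. Proposition 6.1 gives a surjective cover G′ → M₀ whose kernel L satisfies |L| = κ and Hom(L,M) = 0.

It remains to check that G′ → M is a cover. Any homomorphism G′ → M kills L, so it factors through some ψ: M₀ → M. Since ψc lifts through c, we have ψ(M₀) ⊆ M₀. Thus every homomorphism G′ → M has image in M₀, and so it lifts uniquely.

The last assertion of Theorem A follows from Lemma 2.1. ∎

**Proof of Theorem B.** Put E = End M.

(1) A summand ℚ or J_p would give M a nonzero multiplication. So M is cotorsion-free, and so is E ⊆ M^M. Choose an exact sequence of E-modules

$$0\to Y\to P\to M\to0$$

with P free, and let ξ ∈ H²(M;Y) be its class. We check that (E,Y,ξ) is a seed.

Since M is nil, Hom(M,E) = 0. Hence Hom(M,P) = 0, and (S1) holds. Each ε ∈ E acts on the whole sequence, so $\varepsilon^*\xi=\varepsilon_*\xi$. This is (S3). If this class is zero, then ε lifts to a homomorphism M → P, so ε = 0. This is (S2).

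Now apply Proposition 6.1 with C = M.

(2) Suppose M has a surjective cover with kernel K ≠ 0. Lifting endomorphisms and restricting them to K defines a unital ring homomorphism E → End K. Since K is torsion-free and ℚ⊗E is simple, this homomorphism is injective. So E embeds in K^K. As Hom(M,K) = 0, it follows that Hom(M,E) = 0. Thus M is nil. ∎

**Proof of Theorem C(1).** The two proofs above use the size restriction only through Proposition 6.1. ∎

**Remark 6.2.** Let M be a cotorsion-free abelian group of any cardinality with End M = ℤ. Suppose that, for some k < ω, Hom(M,B) = 0 whenever all subgroups of B of size at most ℶ_k embed in powers of ℤ. Then M has arbitrarily large covers in ZFC.

Indeed, Hom(M,ℤ) = 0, so the proof of Theorem B gives a seed with Λ = ℤ. Apply Theorem 5.1 with μ = ℶ_k and C = M. Then (6.1) holds by hypothesis, and the rest of the proof of Proposition 6.1 is unchanged. Countable subgroups of powers of ℤ are free, so the case k = 0 is the criterion of [GRS] stated in the introduction.

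## 7. Proof of Theorem C(2)

Let σ be strongly compact. Let W be the direct sum of one copy of each cotorsion-free abelian group A with |A| < σ and Hom(A,ℤ) = 0. Then W is cotorsion-free and Hom(W,ℤ) = 0.

The following lemma is essentially due to Dugas [D].

**Lemma 7.1.** *If B ≠ 0 is abelian and Hom(B,ℤ) = 0, then Hom(W,B) ≠ 0.*

*Proof.* If B is not cotorsion-free, it receives a nonzero map from ℤ[1/q] for some prime q, and ℤ[1/q] is a summand of W. So assume B is cotorsion-free.

Each b ∈ B lies in a subgroup D_b of size less than σ all of whose homomorphisms to ℤ kill b. Otherwise, for each x ⊆ B of size less than σ containing b, choose h_x: ⟨x⟩ → ℤ with h_x(b) ≠ 0. The limit of the h_x along a fine σ-complete ultrafilter would be a nonzero homomorphism B → ℤ.

Start with a nonzero cyclic subgroup and close it under b ↦ D_b in ω steps. The result is a nonzero subgroup A ⊆ B with |A| < σ and Hom(A,ℤ) = 0. It is isomorphic to a summand of W. ∎

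**The group M.** Choose a C′(1/6) presentation

$$P=\langle a,b\mid aw_1,\ bw_2,\ w_3\rangle,$$

where the w_i are long words in the commutator subgroup and no relator is a proper power. By standard small cancellation theory, P is torsion-free hyperbolic and the presentation complex is aspherical. Thus the abelian subgroups of P are cyclic, P is perfect, and H₂(P) ≅ ℤ.

Put M = P×W. This group is cotorsion-free.

**A cover with kernel ℤ.** Let P̃ → P be the universal central extension. Then P̃×W → M has central kernel ℤ. Lifts are unique because Hom(P̃×W,ℤ) = 0.

Every homomorphism P̃×W → P kills W, since the image of W is torsion-free cyclic. It then lifts to P̃, because every central extension of P̃ splits. Hence every homomorphism P̃×W → M lifts, and P̃×W → M is a cover.

**The bound.** Let G → M be any surjective cover, with kernel K ≠ 0, and put θ = 2^{|M|}. Since W is a quotient of G, we have Hom(W,K) = 0. Since Hom(G,K) = 0 and K ≠ 0, we also have Hom(G,ℤ) = 0.

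Choose G₁ ≤ G of size |M| mapping onto M, and put Y₀ = G₁∩K. As K is central, G₁ is normal and G/G₁ ≅ K/Y₀. Hence Hom(K/Y₀,ℤ) = 0.

Define a continuous chain of subgroups Y_α ⊆ K, for α ≤ |M|⁺, by letting Y_{α+1}/Y_α be the sum of all images of W in K/Y_α. Since Hom(W,K) = 0, the group Hom(W,K/Y_α) embeds in Ext(W,Y_α). If |Y_α| ≤ θ, the latter has size at most θ^{|M|} = θ. By induction, every Y_α has size at most θ.

Let Y = Y_{|M|⁺}. A homomorphism W → K/Y lifts to K/Y_α for some α < |M|⁺: choose a set-theoretic lift to K, and take α so that Y_α contains all its additivity defects. The lifted map has image in Y_{α+1}/Y_α, so the original map is zero.

Thus Hom(W,K/Y) = 0 = Hom(K/Y,ℤ). Lemma 7.1 gives K = Y, so |G| ≤ θ. ∎

## 8. Proof of Theorem D

Since M is finitely presented, H₁(M) and H₂(M) are finitely generated.

**The case b₁ = 0 < b₂.** Replacing n by a multiple, assume that |H₁(M)| divides n. Put R = ℤ[1/n]. The hypothesis Hom(R,M) = 0 is preserved, because the new ring is a module over the old one.

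We use Shelah's theorem that, for every infinite κ, there is a torsion-free R-module A with |A| = κ and End A = R. See [Sh, Theorem 2.1] and [GT, Corollary 14.5.3(b)]; this is the form used in the proof of [FGSS, Theorem 2.5].

Let H = R⊗(H₂(M)/torsion), a free R-module of rank b₂ > 0. Put L = H⊗_R A ≅ A^{b₂}. Then |L| = κ and

$$\operatorname{End}L=\{f\otimes1: f\in\operatorname{End}_R H\}.$$

We verify the hypotheses of Lemma 2.2. First, Hom(M,L) = 0 because H₁(M) is finite, and Hom(L,M) = 0 because L is a sum of images of R.

Since Ext(H₁(M),L) = 0, universal coefficients give a natural isomorphism H²(M;L) ≅ Hom(H₂(M),L). Fix 0 ≠ a ∈ A, and define

$$\xi(z)=\bar z\otimes a,$$

where z̄ is the image of z in H.

If $(f\otimes1)_*\xi=0$, then f(z̄)⊗a = 0 for all z. Hence f(z̄) = 0 for all z, and f = 0. If ε ∈ End M induces f on H, then $\varepsilon^*\xi=(f\otimes1)_*\xi$. So ξ defines a surjective cover with kernel L.

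**The case b₁ > 0.** For any surjective cover G → M with kernel K, the group G maps onto ℤ. Then Hom(G,K) = 0 forces K = 0.

**The case b₁ = b₂ = 0.** Put N = |H₁(M)|·|H₂(M)|. By universal coefficients, N annihilates H²(M;K) for every abelian group K.

Let K be the kernel of a surjective cover G → M. By (2.1), End K embeds in H²(M;K), so NK = 0. If K has an element of prime order p, then Hom(G,ℤ/p) = 0. In that case Hom(K,ℤ/p) embeds in the finite group H²(M;ℤ/p).

It follows that K is finite, of order bounded in terms of M. There are finitely many such K, and H²(M;K) is finite for each of them. So there are finitely many surjective covers. ∎

**Examples.** The hypothesis Hom(ℤ[1/n],M) = 0 holds for some n in each of the following situations.

* The abelian subgroups of M are finitely generated, and only finitely many primes occur as orders of elements. Take n > 1 divisible by these primes. This includes hyperbolic groups and virtually polycyclic groups.
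* M has a normal subgroup of finite index d that is residually a finite p-group. Take n = pd. By Platonov's theorem, this includes finitely generated linear groups.

For M = ℤ² ⋊ {±1}, the element −1 acts as −1 on H₁(ℤ²;ℚ) and trivially on H₂(ℤ²;ℚ). So b₁ = 0 and b₂ = 1. The perfect hyperbolic group ⟨x,y | x², y³, (xy)⁷⟩ has the same two Betti numbers. Both groups therefore have cellular covers of every infinite cardinality.
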